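\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Fill}{\operatorname{Fillvol}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rstr}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}

\begin{document}

\title[A short proof of flat convergence]{A short proof of flat convergence for integral currents in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For integral currents in a compact Lipschitz neighborhood retract in $\R^n$, weak convergence together with bounds on mass and boundary mass implies flat convergence \cite{FF}. Wenger \cite{We2} proved that this remains true in every complete quasiconvex metric space with local cone type inequalities, although no deformation theorem is available there. We give a short proof of his theorem in its full generality. It rests on the basic properties of integral currents, the slicing theorem and Ekeland's variational principle. In particular, no isoperimetric inequality is assumed: the one we need comes out of the argument.

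\subsection{Statement of the main results}
Let $X$ be a complete metric space and let $\I_k(X)$ be the group of $k$-dimensional integral currents in $X$ in the sense of Ambrosio and Kirchheim \cite{AK}. The flat norm and the filling volume of $T\in\I_k(X)$ are
\begin{align*}
 \F(T)&:=\inf\{\M(U)+\M(V): T=U+\partial V,\ U\in\I_k(X),\ V\in\I_{k+1}(X)\},\\
 \Fill(T)&:=\inf\{\M(V): T=\partial V,\ V\in\I_{k+1}(X)\},
\end{align*}
with $\inf\emptyset=\infty$. Both are subadditive, and $\F\leq\Fill$. A sequence $(T_m)\subset\I_k(X)$ is \emph{bounded} if $\sup_m[\M(T_m)+\M(\partial T_m)]<\infty$, the second term being absent for $k=0$. \emph{Weak convergence} means pointwise convergence of currents as functionals.

\begin{defn}
 We call $X$ quasiconvex if there are $C,\delta>0$ such that any $x,y\in X$ with $d(x,y)\leq\delta$ are the endpoints of a Lipschitz curve of length at most $Cd(x,y)$.
\end{defn}

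\begin{thm}[{\cite[Theorem 1.2]{We2}}]\label{thm:zero}
 Let $X$ be complete and quasiconvex, let $(T_m)\subset\I_0(X)$ be bounded and let $T\in\I_0(X)$. Then $T_m\to T$ weakly if and only if $\Fill(T-T_m)\to0$.
\end{thm}

\begin{defn}
 Let $j\geq1$. We say that $X$ admits a local cone type inequality for $\I_j(X)$ if there are $C,\delta>0$ such that each $Z\in\I_j(X)$ with $\partial Z=0$ and $\diam(\spt Z)\leq\delta$ is the boundary of some $W\in\I_{j+1}(X)$ with
 \begin{equation}\label{eq:cone}
  \M(W)\leq C\diam(\spt Z)\,\M(Z).
 \end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.4]{We2}}]\label{thm:main}
 Let $k\geq1$ and let $X$ be a complete quasiconvex metric space admitting local cone type inequalities for $\I_1(X),\dots,\I_k(X)$. Let $(T_m)\subset\I_k(X)$ be bounded and let $T\in\I_k(X)$. Then $T_m\to T$ weakly if and only if $\F(T-T_m)\to0$. If $\partial T_m=0$ for all $m$, then these conditions are also equivalent to $\Fill(T-T_m)\to0$.
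\end{thm}

The space need not be locally compact, and nothing is assumed about the supports of the $T_m$.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
The two theorems are proved together, by induction on $k$. The essential case is that of cycles $T_m$ of bounded mass which tend weakly to $0$. Given $\eps>0$, there are two steps.
\begin{enumerate}
 \item By almost minimizing $V\mapsto\M(T_m-\partial V)+\lambda\M(V)$ for a large $\lambda$, we find $V_m$ of mass at most $\eps^2$ such that $T_m=\partial V_m$ outside $N$ balls of radius $\eps$. The number $N$ does not depend on $m$.
 \item Along a subsequence, we cut $T_m$ at a distance $r\in(\eps,2\eps)$ from the centers of the balls. The outer part has flat norm $O(\eps)$, as one sees by slicing $V_m$. The inner part consists of $N$ pieces. The induction hypothesis closes them up to cycles, and the cone type inequality fills these at a total cost $O(\eps)$.
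\end{enumerate}

The proof in \cite{We2} has three main stages. An isoperimetric inequality is obtained, as in \cite{We1}, by iterating a decomposition based on a Vitali type covering and on the density of rectifiable sets. A second iteration shows that thin cycles, those with little mass in every ball of a fixed radius, have small filling volume. A third one, combined with a diagonal argument, splits pieces off $T_m$ until the rest is thin. Goldhirsch and Lang \cite[Sections 3 and 4]{GL} gave a simpler proof for proper spaces with global cone type inequalities. They quote the isoperimetric inequality and the compactness theorem, treat thin cycles by a variational argument, and then follow \cite{We2} using a uniform notion of weak convergence.

We borrow several ideas from these and related works. The variational approximation in step (1) is due to Huang, Kleiner and Stadler \cite[Proposition 4.2]{HKS}, and our model is its version in \cite[Proposition 3.1]{GL}. An earlier result of this kind is the thick-thin decomposition of \cite{We3}; see \cite{Ly} for a related use of Ekeland's principle. Slices of $V$ along a union of balls occur in the proof of \cite[Theorem 3.2]{GL}. Closing up pieces by induction on the dimension, and distinguishing clustered from separated centers, are taken from \cite{We2}.

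The simplification comes from two observations. First, the competitors in step (1) can be built with the cone type inequality. The $k$-dimensional isoperimetric inequality, a hypothesis in \cite[Proposition 3.1]{GL}, then becomes the special case in which the number of balls is zero. Second, all $N$ balls can be cut out at once, and what remains is small for the direct reason given in step (2). As a result we need none of the three iterations, no theorem on thin cycles, no density theorem and no compactness theorem for currents.

\medskip

Section~\ref{sec:currents} lists the results we quote. Step (1) is carried out in Section~\ref{sec:cone} and step (2) in Section~\ref{sec:flat}.

\section{Currents in metric spaces}\label{sec:currents}

For $A\subset X$ we write $B(A,r):=\{x\in X:\dist(x,A)\leq r\}$; this set is empty if $A$ is. In particular, $B(x,r)$ is the closed ball.

The following facts are from \cite{AK}. A $k$-dimensional current $T$ acts on tuples $(f,\pi)=(f,\pi_1,\dots,\pi_k)$ of Lipschitz functions with $f$ bounded. Its mass measure $\|T\|$ is a finite Borel measure concentrated on the closed set $\spt T$ of points $x$ with $\|T\|(B(x,r))>0$ for all $r>0$, and $\M(T)=\|T\|(X)$. The action extends to bounded Borel functions $f$, and
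\begin{equation}\label{eq:mass}
 |T(f,\pi)|\leq\prod_{j=1}^k\lip(\pi_j)\int_X|f|\,d\|T\|.
\end{equation}
For a Borel set $A$, the current $(T\rstr A)(f,\pi):=T(f\chi_A,\pi)$ has mass $\|T\|(A)$. The boundary $\partial T(f,\pi_1,\dots,\pi_{k-1}):=T(1,f,\pi_1,\dots,\pi_{k-1})$ commutes with weak limits and makes the groups $\I_k(X)$ a chain complex, with $\spt\partial T\subset\spt T$. The elements of $\I_0(X)$ are the finite integer combinations of point masses. For $k\geq1$, the group $\I_k(X)$ is complete with respect to $\M(T)+\M(\partial T)$, because the integer rectifiable currents are complete with respect to mass.

By a \emph{$k$-cycle} we mean a $T\in\I_k(X)$ with $\partial T=0$ if $k\geq1$, and with $T(1)=0$ if $k=0$. Boundaries of integral currents are cycles. A \emph{filling} of $T$ is a $V\in\I_{k+1}(X)$ with $\partial V=T$.

\begin{thm}[{Slicing, \cite[Theorems 5.6 and 5.7]{AK}}]\label{thm:slicing}
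 Let $k\geq1$, $T\in\I_k(X)$, and let $u:X\to\R$ be $1$-Lipschitz. For almost every $r\in\R$ the currents $T\rstr\{u\leq r\}$ and
 \[
  \langle T,u,r\rangle:=\partial(T\rstr\{u\leq r\})-(\partial T)\rstr\{u\leq r\}
 \]
 are integral, and $\M(\langle T,u,r\rangle)\leq\frac{d}{dr}\|T\|(\{u\leq r\})$.
\end{thm}

\begin{thm}[Ekeland's principle, \cite{Ek}]\label{thm:ekeland}
 Let $E\geq0$ be a continuous function on a complete metric space $(\mathcal M,D)$, let $v_0\in\mathcal M$ and $\theta>0$. Then there is $v\in\mathcal M$ with $E(v)\leq E(v_0)$ such that $E(v)-E(w)\leq\theta D(v,w)$ for all $w\in\mathcal M$.
\end{thm}

We also use two classical facts about non-decreasing real functions. Such a function $g$ is differentiable almost everywhere, with $\int_s^tg'\leq g(t)-g(s)$ for $s<t$. A uniformly bounded sequence of such functions has a pointwise convergent subsequence (Helly's selection theorem).

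\section{Cycles in spaces with local cone type inequalities}\label{sec:cone}

Quasiconvexity gives \eqref{eq:cone} for $0$-cycles: pair the positive point masses with the negative ones and join each pair by a short curve. From now on we therefore fix $k\geq0$, $C\geq1$ and $0<\delta\leq1$, and make the following assumption.
\begin{quote}
 The space $X$ is non-empty and complete, and for $j=0,\dots,k$ every $j$-cycle $Z$ with $\diam(\spt Z)\leq\delta$ has a filling $W$ satisfying \eqref{eq:cone}.
\end{quote}
The assumption for $k$ includes the one for $k-1$, so we may argue by induction on $k$.

\subsection{Balls of small mass}
It is convenient to state the isoperimetric inequality for cycles of small mass in a form which includes dimension $0$.

\begin{defn}
 We say that $(\mathrm I_j)$ holds with constant $a\in(0,1]$ if
 \[
  \Fill(Z)\leq s\,\M(Z)
 \]
 whenever $0<s\leq a$ and $Z$ is a $j$-cycle with $\M(Z)<as^j$.
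\end{defn}

Note that $(\mathrm I_0)$ holds with $a=1$, since a $0$-cycle of mass less than $1$ vanishes. In the next two lemmas we suppose that $k\geq1$ and that $(\mathrm I_{k-1})$ holds with constant $a$. We put
\[
 c:=\frac{a}{4k}
\]
and let $0<\rho\leq1$. The first lemma is the usual growth argument, compare \cite{Gr} and \cite{We1}.

\begin{lem}\label{lem:cut}
 Let $S\in\I_k(X)$ and $x\in\spt S$. Suppose that $B(x,\rho)$ does not meet $\spt\partial S$ and that $\|S\|(B(x,\rho))<(c\rho)^k$. Then there are $r\in(0,\rho)$ and $Q\in\I_k(X)$ such that $P:=S\rstr B(x,r)$ is integral, $\partial Q=\partial P$, and $\M(Q)<\frac14\M(P)$.
\end{lem}

\begin{proof}
 The function $\beta(r):=\|S\|(B(x,r))$ is positive and non-decreasing on $(0,\rho]$, and $\beta(\rho)^{1/k}<c\rho$. Hence $(\beta^{1/k})'<c$ on a subset of $(0,\rho)$ of positive measure. Choose $r$ in this subset such that Theorem~\ref{thm:slicing} applies to $S$ and $d(x,\cdot)$, and put $s:=\beta(r)^{1/k}$. Then $0<s\leq a$ and
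 \[
  \M(\partial P)\leq\beta'(r)<kcs^{k-1}=\tfrac a4s^{k-1}.
 \]
 By $(\mathrm I_{k-1})$ we get $\Fill(\partial P)\leq s\,\M(\partial P)<\frac14s^k=\frac14\M(P)$.
\end{proof}

The second lemma moves a small filling close to its boundary. The argument is that of \cite[Theorem 10.6]{AK} and \cite[Lemma 3.4]{We1}.

\begin{lem}\label{lem:support}
 If $S_0\in\I_k(X)$ and $\M(S_0)<(c\rho)^k$, then there is $S\in\I_k(X)$ with $\partial S=\partial S_0$, $\M(S)\leq\M(S_0)$ and $\spt S\subset B(\spt\partial S_0,\rho)$.
\end{lem}

\begin{proof}
 The fillings of $\partial S_0$ form a complete space with the metric $\M(S-S')$. Theorem~\ref{thm:ekeland} gives a filling $S$ with $\M(S)\leq\M(S_0)$ such that
 \[
  \M(S)-\M(S')\leq\tfrac12\M(S-S')
 \]
 for every filling $S'$. If some $x\in\spt S$ lies outside $B(\spt\partial S_0,\rho)$, take $P$ and $Q$ from Lemma~\ref{lem:cut} and put $S':=S-P+Q$. The left side is then greater than $\frac34\M(P)$ and the right side is less than $\frac58\M(P)$, a contradiction.
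\end{proof}

\subsection{Approximation of cycles and the isoperimetric inequality}

\begin{thm}\label{thm:approx}
 There is $c>0$ with the following property. For every $k$-cycle $T$ and every $0<\rho\leq\delta/4$ there is $V\in\I_{k+1}(X)$ such that
 \begin{enumerate}
  \item[(i)] $\M(V)\leq20C\rho\,\M(T)$;
  \item[(ii)] $\spt(T-\partial V)$ is covered by at most $\M(T)/(c\rho)^k$ balls of radius $2\rho$.
 \end{enumerate}
 Moreover, $(\mathrm I_k)$ holds.
\end{thm}

\begin{proof}
 We use induction on $k$. For $k=0$ take $V=0$. Let $k\geq1$. Then $(\mathrm I_{k-1})$ holds, and we let $c$ be the constant of the two lemmas. Put $\lambda:=1/(20C\rho)$ and define on $\I_{k+1}(X)$
 \[
  E(V):=\M(T-\partial V)+\lambda\M(V),\qquad D(V,V+W):=\M(\partial W)+\lambda\M(W).
 \]
 The metric $D$ is complete and $E$ is $1$-Lipschitz. By Theorem~\ref{thm:ekeland} there is $V$ with $E(V)\leq E(0)=\M(T)$ and
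 \begin{equation}\label{eq:ekeland}
  E(V)-E(V+W)\leq\tfrac13D(V,V+W)\quad\text{for all $W\in\I_{k+1}(X)$.}
 \end{equation}
 In particular (i) holds, and the cycle $R:=T-\partial V$ satisfies $\M(R)\leq\M(T)$. We claim that
 \begin{equation}\label{eq:density}
  \|R\|(B(x,\rho))\geq(c\rho)^k\quad\text{for all $x\in\spt R$.}
 \end{equation}
 Suppose this fails at $x$. Take $P=R\rstr B(x,r)$ and $Q$ from Lemma~\ref{lem:cut}, and put $p:=\M(P)$. Since $\M(Q)<p/4<(c\rho)^k$, Lemma~\ref{lem:support} allows us to assume that $\spt Q\subset B(x,2\rho)$. The cycle $P-Q$ then has mass less than $5p/4$ and support of diameter at most $4\rho\leq\delta$. By \eqref{eq:cone} it has a filling $W$ with $\lambda\M(W)\leq p/4$. As $T-\partial(V+W)=R-P+Q$, we obtain
 \[
  E(V)-E(V+W)\geq p-\M(Q)-\lambda\M(W)>\frac p2,\qquad D(V,V+W)\leq\frac{3p}{2}.
 \]
 This contradicts \eqref{eq:ekeland} and proves \eqref{eq:density}.

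 By \eqref{eq:density}, a subset of $\spt R$ whose points are more than $2\rho$ apart has at most $\M(T)/(c\rho)^k$ elements. A maximal such subset provides the centers in (ii).

 Finally, if $\M(T)<(c\rho)^k$ then the cover in (ii) is empty, so $T=\partial V$. Writing $s=20C\rho$, we see from (i) that $(\mathrm I_k)$ holds with constant $\min\{\delta,(c/(20C))^k\}$.
\end{proof}

\section{Flat convergence for $k$-dimensional integral currents}\label{sec:flat}

We keep the assumption of Section~\ref{sec:cone}. A sequence in $\I_k(X)$ will be called \emph{null} if it is bounded and tends weakly to $0$. Both theorems will follow from the next statement.

\medskip
\noindent{\bf Claim:} {\it Every null sequence $(T_m)$ of $k$-cycles satisfies $\Fill(T_m)\to0$.}
\medskip

The proof is by induction on $k$. Thus, if $k\geq1$, we suppose throughout this section that the claim holds in dimension $k-1$.

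\subsection{Filling pieces of controlled diameter}
Let $0<\eps\leq\delta/20$. We call a non-empty, at most countable set $A\subset X$ \emph{$\eps$-admissible} if either $\diam A\leq14\eps$ or any two distinct points of $A$ are more than $7\eps$ apart. Non-empty subsets of such a set are again $\eps$-admissible.

Every sequence in $X$ has a subsequence whose terms form an $\eps$-admissible set. Indeed, either some ball of radius $7\eps$ contains infinitely many terms, or one can select terms one after another, each more than $7\eps$ away from those already selected.

\begin{lem}\label{lem:pieces}
 Let $A$ be $\eps$-admissible and let $(P_m)\subset\I_k(X)$ be a null sequence with supports in $B(A,2\eps)$. Then
 \[
  \F(P_m)\leq20C\eps\,\M(P_m)+o(1)\quad\text{as $m\to\infty$.}
 \]
\end{lem}

\begin{proof}
 The set $Y:=B(A,3\eps)$ is the union of at most countably many closed sets $Y_1,Y_2,\dots$ of diameter at most $20\eps$ and at mutual distance at least $\eps$. These are $Y$ itself if $\diam A\leq14\eps$, and the balls $B(x,3\eps)$, $x\in A$, otherwise. We show that for large $m$ there are $S_m\in\I_k(X)$, supported in $Y$ and with $\M(S_m)\to0$, such that all the currents
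 \[
  Z_m^n:=(P_m-S_m)\rstr Y_n
 \]
 are cycles.

 Let first $k\geq1$. The cycles $\partial P_m$ form a null sequence, so by induction they have, for large $m$, fillings $S_m$ with $\M(S_m)\to0$. Since $(\mathrm I_{k-1})$ holds by Theorem~\ref{thm:approx}, Lemma~\ref{lem:support} with $\rho=\eps$ allows us to assume that $\spt S_m\subset Y$ for large $m$. For every $r\in(0,\eps)$ the restriction of the cycle $P_m-S_m$ to $B(Y_n,r)$ equals $Z_m^n$. Its mass is thus constant in $r$, and Theorem~\ref{thm:slicing} shows that $Z_m^n$ is a cycle.

 If $k=0$ we take $S_m:=0$. We must show that the finitely supported, integer valued functions $z_m(n):=P_m(\chi_{Y_n})$ vanish identically for large $m$. For every set $J$ of indices, the characteristic function of $\bigcup_{n\in J}Y_n$ agrees on $Y$ with a bounded Lipschitz function on $X$. Hence
 \begin{equation}\label{eq:J}
  \sum_{n\in J}z_m(n)\to0\quad\text{as $m\to\infty$.}
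 \end{equation}
 In particular, each $n$ lies in the support of only finitely many $z_m$. If infinitely many $z_m$ were non-zero, we could therefore select infinitely many with non-empty, pairwise disjoint supports. A set $J$ consisting of one index from each of these supports would violate \eqref{eq:J}.

 In both cases we now apply \eqref{eq:cone} to the cycles $Z_m^n$ with $n\leq q$ and get
 \[
  \F(P_m)\leq\M(S_m)+20C\eps\sum_{n\leq q}\M(Z_m^n)+\sum_{n>q}\M(Z_m^n).
 \]
 Since $\sum_n\M(Z_m^n)\leq\M(P_m)+\M(S_m)$, the lemma follows by letting $q\to\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:zero} and~\ref{thm:main}}

\begin{proof}[Proof of the claim]
 It suffices to show that $\F(T_m)\to0$. Indeed, if $T_m=U_m+\partial W_m$ with $\M(U_m)+\M(W_m)\to0$, then the $U_m$ are cycles and $\Fill(U_m)\to0$ by $(\mathrm I_k)$. Let $L>0$ bound the masses of the $T_m$. Since subsequences of null sequences are null, it is even enough to prove that
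 \begin{equation}\label{eq:goal}
  \liminf_{m\to\infty}\F(T_m)\leq(20CL+4)\eps\quad\text{for every $0<\eps\leq\delta/20$.}
 \end{equation}
 We fix $\eps$ and pass to subsequences without changing notation.

 Apply Theorem~\ref{thm:approx} with $\rho$ so small that $2\rho\leq\eps$ and $20C\rho L\leq\eps^2$. We obtain an integer $N\geq1$ independent of $m$, currents $V_m\in\I_{k+1}(X)$ and points $x_m^1,\dots,x_m^N$, not necessarily distinct, such that
 \begin{equation}\label{eq:V}
  \M(V_m)\leq\eps^2,\qquad\spt(T_m-\partial V_m)\subset\bigcup_{i=1}^NB(x_m^i,\eps).
 \end{equation}
 After passing to a subsequence, each of the $N$ sets $A_i:=\{x_m^i:m\in\N\}$ is $\eps$-admissible. These sets stay fixed from now on. Put $u_i:=\dist(\,\cdot\,,A_1\cup\dots\cup A_i)$ and
 \[
  \beta_m(r):=\sum_{i=1}^N\|T_m\|(\{u_i\leq r\})\leq NL,\qquad\gamma_m(r):=\|V_m\|(\{u_N\leq r\})\leq\eps^2.
 \]

 We next choose the radius at which to cut; compare \cite[Proposition 8.3]{AK}. By Helly's theorem we may assume that $\beta_m$ converges pointwise to a non-decreasing function $\beta$. By Fatou's lemma,
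 \[
  \int_\eps^{2\eps}\liminf_{m\to\infty}\left(\frac{\beta_m'(r)}{NL}+\frac{\gamma_m'(r)}{\eps^2}\right)dr\leq2,
 \]
 so the integrand is less than $3/\eps$ on a subset of $(\eps,2\eps)$ of positive measure. Choose $r$ in this subset such that $\beta$ is continuous at $r$ and Theorem~\ref{thm:slicing} applies at $r$ to all pairs $(V_m,u_N)$ and, if $k\geq1$, to all pairs $(T_m,u_i)$. Along a further subsequence we have
 \begin{equation}\label{eq:r}
  \beta_m'(r)\leq3NL/\eps,\qquad\gamma_m'(r)\leq3\eps.
 \end{equation}
 Set $G_0:=\emptyset$ and $G_i:=\{u_i\leq r\}$, so that $G_0\subset G_1\subset\dots\subset G_N$. We estimate the parts of $T_m$ inside and outside $G_N$ separately.

 For each $i\geq1$ the sequence $(T_m\rstr G_i)$ is null. It is bounded because, for $k\geq1$, we have $\M(\partial(T_m\rstr G_i))\leq\beta_m'(r)$. To see that it tends weakly to $0$, let $h>0$ and let $\varphi:X\to[0,1]$ be a Lipschitz function equal to $1$ on $G_i$ and to $0$ on $\{u_i\geq r+h\}$. For every tuple $(f,\pi)$, inequality \eqref{eq:mass} gives
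 \[
  |(T_m\rstr G_i)(f,\pi)|\leq|T_m(f\varphi,\pi)|+\bigl(\beta_m(r+h)-\beta_m(r)\bigr)\sup|f|\prod_{j=1}^k\lip(\pi_j).
 \]
 The right side tends to $0$ if we let first $m\to\infty$ and then $h\to0$.

 It follows that for each $i$ the currents $T_m\rstr(G_i\setminus G_{i-1})$ form a null sequence. Their supports lie in $B(A_i,2\eps)$, and the sum over $i$ of their masses is at most $L$. Applying Lemma~\ref{lem:pieces} to these $N$ sequences and adding, we obtain
 \begin{equation}\label{eq:inner}
  \F(T_m\rstr G_N)\leq20CL\eps+o(1).
 \end{equation}

 On $\Omega:=X\setminus G_N$ the currents $T_m$ and $\partial V_m$ agree, by \eqref{eq:V}. Therefore
 \[
  T_m\rstr\Omega=(\partial V_m)\rstr\Omega=\langle V_m,u_N,r\rangle+\partial(V_m\rstr\Omega),
 \]
 and \eqref{eq:V} and \eqref{eq:r} give $\F(T_m\rstr\Omega)\leq3\eps+\eps^2\leq4\eps$. Together with \eqref{eq:inner} this proves \eqref{eq:goal} and the claim.
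\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:zero} and~\ref{thm:main}]
 By \eqref{eq:mass} and the definition of the boundary, convergence in flat norm implies weak convergence. So does convergence in filling volume, as $\F\leq\Fill$.

 Conversely, suppose that $T_m\to T$ weakly, so that $(T-T_m)$ is null. If $k=0$, the integers $(T-T_m)(1)$ tend to $0$. Hence $T-T_m$ is a cycle for large $m$, and the claim gives Theorem~\ref{thm:zero}. If $k\geq1$ and all $T_m$ are cycles, then so is $T$, and the claim gives $\Fill(T-T_m)\to0$.

 For general $T_m$ and $k\geq1$, the claim in dimension $k-1$ provides, for large $m$, fillings $S_m$ of $\partial(T-T_m)$ with $\M(S_m)\to0$. The cycles $T-T_m-S_m$ form a null sequence, so the claim in dimension $k$ yields
 \[
  \F(T-T_m)\leq\M(S_m)+\Fill(T-T_m-S_m)\to0.\qedhere
 \]
\end{proof}

\end{document}
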